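# A short proof of the oracle property in measurement error models

Claude

*Autonomous unpublished manuscript*

Ma and Li (2010) select variables in measurement error models by penalizing an estimating equation. Their main theorem states that, when the number $d$ of coefficients satisfies $d^5/n\to0$, every solution converging at the natural rate is sparse and asymptotically normal. We derive both conclusions from a single expansion of the estimating function, using only Taylor's formula, Markov's inequality and Lyapunov's theorem. The growth condition is unchanged, and the Jacobian need not be symmetric, definite or invertible. Two conditions on the penalty that the original proof uses tacitly are made explicit, and examples show that the theorem is false without them. We also treat the existence of solutions and carry the argument over to semi-parametric models.

## 1. Introduction

When a covariate is observed only through a noisy surrogate, the likelihood involves its unknown distribution, and inference is commonly based on estimating equations instead (Carroll, Ruppert, Stefanski and Crainiceanu (2006)). Tsiatis and Ma (2004) constructed such equations for general parametric regressions, and Ma and Carroll (2006) allowed an unknown smooth function in the model. Ma and Li (2010) added a penalty. Their main result, Theorem 2 of that paper, is the oracle property in the sense of Fan and Li (2001) for a diverging number of coefficients. Our aim is a short and complete proof of that theorem.

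The original proof adapts the penalized likelihood analysis of Fan and Peng (2004) and has two separate parts. For sparsity, each equation belonging to a zero coefficient is expanded to second order, the terms are decomposed further, and a sign and continuity argument is applied. For normality, the remaining equations are expanded afresh, a concentration bound is derived for the Jacobian at a random intermediate point, and the Lindeberg condition is verified.

Several related results are available. Johnson, Lin and Zeng (2008) treat fixed $d$ and assume that the estimating function is asymptotically linear. Wang, Zhou and Qu (2012) obtain an approximate solution with the oracle property for generalized estimating equations. Gauss and Nagler (2024) give a general theory that allows much larger $d$, under a negative definiteness condition and by means of matrix concentration and chaining.

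The simplification here comes from expanding all $d$ equations once, at the true parameter, and measuring the remainder in the Euclidean norm. The crudest bound on this remainder is $O_p(d^{5/2}/n)$, and $d^5/n\to0$ says precisely that it is negligible beside $n^{-1/2}$. The size of the expansion then gives sparsity for all zero coefficients at once, and its rows for the non-zero coefficients give normality. No second expansion of the estimating function, intermediate Jacobian or sign argument is needed.

The individual tools are classical. The closest argument is that of Johnson, Lin and Zeng (2008), from whom we take the idea of comparing the size of the estimating function with the slope of the penalty. The entrywise moment bounds are those used by Fan and Peng (2004) and Ma and Li (2010).

Section 2 states the theorem and relates it to the printed version. Section 3 gives a semi-parametric extension, Section 4 contains three examples, and Section 5 concludes. Conditions and proofs are in the Appendix, where Lemma 1 and the proof of Theorem 2 form the entire proof of the main result.

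## 2. Parametric measurement error models

The response $Y$ has density $p_{Y|X,Z}(Y|X,Z,\beta)$ with $\beta\in\mathbb R^d$, and $W$ is a surrogate for $X$ with known density $p_{W|X,Z}$. We observe independent copies $O_1,\dots,O_n$ of $O=(W,Z,Y)$. Let $S^*_\beta$ and $E^*$ be the score and the expectation under a working density for $X$ given $Z$. The estimating function, denoted $S^*_{\mathit{eff}}$ by Ma and Li, is

$$S(O,\beta)=S^*_\beta-E^*\{\varphi(X,Z)\mid O\},$$

where $\varphi$ solves $E[E^*\{\varphi(X,Z)\mid O\}\mid X,Z]=E(S^*_\beta\mid X,Z)$. Thus $ES(O,\beta_0)=0$ at the true value $\beta_0$, and nothing else about the construction will be used.

Let $p_\lambda$ be an even penalty function, and let $\dot p_\lambda$ apply $p'_\lambda$ to each component of a vector. The leading example is the SCAD penalty, for which

$$p'_\lambda(\gamma)=\min\{\lambda,(a\lambda-\gamma)_+/(a-1)\},\qquad \gamma>0,$$

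with $a>2$. The penalized estimating equation is

$$U(\beta)=\dot p_\lambda(\beta),\qquad U(\beta)=\frac1n\sum_{i=1}^nS(O_i,\beta).\tag{2.1}$$

Because $p'_\lambda$ jumps at zero, (2.1) may have no exact root (Example 1). We call $\hat\beta$ a *solution* if

$$U_j(\hat\beta)=p'_\lambda(\hat\beta_j)\quad\text{for every $j$ with }\hat\beta_j\ne0.\tag{2.2}$$

Exact roots satisfy (2.2) under any convention for $p'_\lambda(0)$, and so do roots in the subgradient sense. A theorem about all solutions therefore covers both.

The model, $d$, $\beta_0$ and $\lambda$ may depend on $n$. Suppose that exactly the first $d_1$ components of $\beta_0$ are non-zero. The subscripts $I$ and $II$ denote the first $d_1$ and the remaining components of a vector. Set

$$r_n=\sqrt{d/n},\qquad H=E\,\frac{\partial S(O,\beta_0)}{\partial\beta^{\mathrm T}},\qquad V=\operatorname{cov}\{S_I(O,\beta_0)\},$$

$$b=\dot p_\lambda(\beta_{I0}),\qquad \Sigma=\operatorname{diag}\{p''_\lambda(\beta_{j0}):j\le d_1\},$$

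and let $A$ be the upper left $d_1\times d_1$ block of $H$. Order symbols applied to vectors refer to the Euclidean norm.

Conditions (P1) and (A1)–(A3) in the Appendix are taken from Ma and Li (2010). We also state two conditions that their proof uses implicitly. Here $C$ is the constant in (P1), which makes $p''_\lambda$ Lipschitz on $(C\lambda,\infty)$.

(P2) For every $t>0$, $\ r_n^{-1}\inf_{0<\gamma\le tr_n}p'_\lambda(\gamma)\to\infty$.

(P3) $r_n^{-1}(\min_{j\le d_1}|\beta_{j0}|-C\lambda)\to\infty$.

In place of (P2), Ma and Li print

$$r_n^{-1}\liminf_{\gamma\to0+}p'_\lambda(\gamma)\to\infty,\tag{2.3}$$

but their sparsity lemma applies it at all $\gamma$ of order $r_n$, which is (P2). For the SCAD and $L_1$ penalties, (P2) and (2.3) are the same condition, namely $\lambda/r_n\to\infty$. For fixed $d$, the form (P2) appears in Johnson, Lin and Zeng (2008).

Likewise, Ma and Li apply the Lipschitz bound of (P1) between $\beta_{j0}$ and its estimate, and (P3) is what places these points above $C\lambda$. It is automatic when the non-zero coefficients are bounded away from zero. It also follows from the assumptions $\min_{j\le d_1}|\beta_{j0}|/\lambda\to\infty$ and $\lambda/r_n\to\infty$ of Fan and Peng (2004). Examples 2 and 3 show that neither (P2) nor (P3) can be dropped.

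We first record that solutions exist.

**Theorem 1.** *Assume (P1), (P3), (A1)–(A3), $\|A^{-1}\|=O(1)$ and $d^4/n\to0$. With probability tending to one there is a solution $\hat\beta$ with $\|\hat\beta-\beta_0\|=O_p(r_n)$. Under (2.3) it can be taken to be a root in the subgradient sense, that is, $|U_j(\hat\beta)|\le\liminf_{\gamma\to0+}p'_\lambda(\gamma)$ whenever $\hat\beta_j=0$.*

Theorem 1 of Ma and Li has the same rate and growth condition, but it assumes invertibility of $H$ rather than $A$ and asserts an exact root, which Example 1 excludes. The main theorem, which follows, does not depend on Theorem 1.

**Theorem 2.** *Assume (A1)–(A3), (P2) and $d^5/n\to0$. Let $\hat\beta$ be any estimator that is a solution with probability tending to one and satisfies $\|\hat\beta-\beta_0\|=O_p(r_n)$. Then:*

(i) *$P(\hat\beta_{II}=0)\to1$;*

(ii) *if (P1) and (P3) also hold, then for every sequence of unit vectors $v\in\mathbb R^{d_1}$,*

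$$\sqrt n\,v^{\mathrm T}V^{-1/2}\{(A-\Sigma)(\hat\beta_I-\beta_{I0})-b\}\xrightarrow{\mathrm D}N(0,1).$$

Both theorems are proved in the Appendix. Ma and Li write the expression in braces as $(A-\Sigma)\{\hat\beta_I-\beta_{I0}-(A-\Sigma)^{-1}b\}$, which is the same whenever the inverse exists. Theorem 2 covers all root-$(n/d)$ consistent solutions, and hence all root-$n$ consistent ones. For SCAD, (P1) is used with $C=a$, and (P3) gives $b=0$ and $\Sigma=0$ for large $n$. The limit is then that of the unpenalized estimator in the true submodel.

## 3. Semi-parametric measurement error models

Now let the main model also contain an unknown function $\theta(Z)\in\mathbb R^m$, with $m$ fixed and $Z$ scalar. Any further error-free covariates are included in $O$. Treating $\theta$ as a constant parameter, the construction of Section 2 gives estimating functions $\mathcal L(O,\beta,\theta)$ for $\beta$ and $\Psi(O,\beta,\theta)$ for $\theta$. Both have conditional mean zero given $Z$ at $(\beta_0,\theta_0(Z))$, the point at which they are evaluated when arguments are omitted.

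With $K_h(z)=K(z/h)/h$, a solution now consists of $\hat\beta$ and $\hat\theta_1,\dots,\hat\theta_n$ such that

$$\sum_{i=1}^nK_h(Z_i-Z_j)\Psi(O_i,\hat\beta,\hat\theta_j)=0,\qquad j=1,\dots,n,\tag{3.1}$$

and (2.2) holds with $U(\hat\beta)$ replaced by $\hat U=n^{-1}\sum_j\mathcal L(O_j,\hat\beta,\hat\theta_j)$. Using the subscripts $\beta$ and $\theta$ for derivatives, put

$$\Omega(Z)=E(\Psi_\theta\mid Z),\qquad \mathcal U(Z)=E(\mathcal L_\theta\mid Z)\Omega(Z)^{-1},\qquad \xi=\mathcal L-\mathcal U\Psi.$$

In this setting $H=E(\mathcal L_\beta-\mathcal U\Psi_\beta)$ and $V=\operatorname{cov}(\xi_I)$, and $A$ is again the upper left block of $H$.

**Theorem 3.** *Assume (P1)–(P3), (B1)–(B4) and $d^5/n\to0$. Conclusions (i) and (ii) of Theorem 2 hold for any solution with $\|\hat\beta-\beta_0\|=O_p(r_n)$ and $\max_j\|\hat\theta_j-\theta_0(Z_j)\|=o_p(1)$.*

This is a counterpart of Theorem 4 of Ma and Li, and we do not claim that theorem under its printed hypotheses. They quote an expansion of $\hat\theta$, whereas we derive what is needed from uniform consistency and explicit conditions on $\mathcal L$ and $\Psi$. Our bandwidth condition agrees with theirs for fixed $d$ and is stronger when $d\to\infty$, although $h=n^{-1/3}$ always satisfies it. The normalization $\sqrt n$ is the one reached in their proof; their statement prints $\sqrt{n/d}$.

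## 4. Examples

Let $Y\sim N(\beta,I_2)$ be independent of $(X,Z,W)$, and take $\lambda=n^{-1/4}$. Then $\varphi=0$ and $S=Y-\beta$. All the regularity conditions of Ma and Li on $S$ hold, and (2.1) reads $\bar Y_j=\beta_j+p'_\lambda(\beta_j)$ for $j=1,2$.

***Example 1*** (exact roots need not exist). Take SCAD with $p'_\lambda(0)=0$, and $\beta_0=(1,0)^{\mathrm T}$. The quantity $|\beta_2+p'_\lambda(\beta_2)|$ is either zero or greater than $\lambda$. Since $P(0<|\bar Y_2|<\lambda)\to1$, with probability tending to one there is no exact root.

***Example 2*** ((2.3) cannot replace (P2)). Take $\beta_0=(1,0)^{\mathrm T}$ and $p'_\lambda(\gamma)=\lambda(1-\gamma/\lambda^4)_+$ for $\gamma>0$. Conditions (P1), (P3) and (2.3) hold. As $p'_\lambda$ vanishes beyond $1/n$, the root-$n$ consistent estimator $\bar Y$ is an exact root with probability tending to one. It violates (i).

***Example 3*** ((P3) cannot be omitted). Take SCAD and $\beta_0=(1,a\lambda+1/n)^{\mathrm T}$. Then (P1) and (P2) hold, with $b=0$ and $\Sigma=0$. Let $\psi(y)=y$ for $y\ge0$ and $\psi(y)=(a-1)y/(a-2)$ for $y<0$. With probability tending to one,

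$$\hat\beta=(\bar Y_1,\ a\lambda+\psi(\bar Y_2-a\lambda))^{\mathrm T}$$

is an exact root. Here $\sqrt n(\hat\beta_2-\beta_{20})$ converges in distribution to $\psi(N)$ with $N$ standard normal, so (ii) fails. Non-normal limits of this kind were studied by Pötscher and Leeb (2009).

## 5. Discussion

The proof of Theorem 2 uses the estimating function only through the expansion (A.1) below. This is why the semi-parametric case needs no second sparsity lemma or central limit argument. It also shows that $d^5/n\to0$ enters at one place, the bound on the Taylor remainder, so a better bound in a particular model relaxes the growth condition with no other change, as long as $d^2/n\to0$. The case $d>n$ requires other tools; see Gauss and Nagler (2024).

## Appendix

All constants are independent of $n$ and of the component indices.

*Condition on the penalty.*

(P1) $\lambda\to0$, $\max_j|b_j|=O(n^{-1/2})$ and $\|\Sigma\|\to0$. There are constants $C,D\ge0$ such that $|p''_\lambda(\gamma_1)-p''_\lambda(\gamma_2)|\le D|\gamma_1-\gamma_2|$ for $\gamma_1,\gamma_2>C\lambda$.

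*Conditions for Theorems 1 and 2.*

(A1) The rows of $H$ have bounded Euclidean norm, and $E\{\partial S_j(O,\beta_0)/\partial\beta_k\}^2\le C_1$.

(A2) The eigenvalues of $V$ are at least $C_2>0$, and $ES_j(O,\beta_0)^4\le C_4$.

(A3) On a neighborhood of $\beta_0$, all second partial derivatives of each $S_j(O,\cdot)$ exist and are bounded in absolute value by $M(O)$, where $EM\le C_5$. For each $t$, the neighborhood contains the ball of radius $tr_n$ about $\beta_0$ when $n$ is large.

These are the parts of Ma and Li's conditions that we need. The bound on the rows of $H$ is the form in which their sparsity lemma uses their spectral bound on $H$. Their lower spectral bound on $H$ and upper bound on $V$ are not required.

**Lemma 1.** *Let $\rho=O_p(r_n)$ be a possibly random radius. The following hold uniformly over $\|\delta\|\le\rho$.*

(a) *Under (A1)–(A3), $U(\beta_0)=O_p(r_n)$ and*
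$$U(\beta_0+\delta)=U(\beta_0)+H\delta+O_p(d^{5/2}/n).$$

(b) *Under (P1) and (P3), with probability tending to one all components of $\beta_{I0}+\delta_I$ exceed $C\lambda$ in absolute value, and*
$$\dot p_\lambda(\beta_{I0}+\delta_I)=b+\Sigma\delta_I+O_p(d/n).$$

**Proof.** (a) Let $\hat H=\partial U(\beta_0)/\partial\beta^{\mathrm T}$ and $\bar M=n^{-1}\sum_iM(O_i)$. Every entry of $U(\beta_0)$ and of $\hat H-H$ has mean zero and variance $O(1/n)$. Summing over the entries and using Markov's inequality gives

$$\|U(\beta_0)\|=O_p(r_n),\qquad \|\hat H-H\|_F=O_p(d/\sqrt n),\qquad \bar M=O_p(1),$$

where $\|\cdot\|_F$ is the Frobenius norm. By Taylor's formula, each of the $d$ components of $U(\beta_0+\delta)-U(\beta_0)-\hat H\delta$ is at most $\bar M(\sum_k|\delta_k|)^2\le\bar Md\rho^2$ in absolute value. Hence

$$\|U(\beta_0+\delta)-U(\beta_0)-H\delta\|\le\|\hat H-H\|_F\,\rho+\bar Md^{3/2}\rho^2=O_p(d^{5/2}/n).$$

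(b) By (P3), $\min_{j\le d_1}|\beta_{j0}|-\rho>C\lambda$ with probability tending to one. On this event (P1) bounds the $j$th component of the remainder by $D\delta_j^2$, and hence its norm by $D\rho^2$. □

**Proof of Theorem 1.** We use the standard device of solving the equations in the true submodel. Let $G=A-\Sigma$, so that $\|G^{-1}\|=O(1)$. For $u\in\mathbb R^{d_1}$ put

$$F(u)=U_I(\beta_{I0}+u,0)-\dot p_\lambda(\beta_{I0}+u),$$

and let $\rho=\|G^{-1}\|\{\|F(0)\|+r_n\}$. By Lemma 1(a) and (P1), $\rho=O_p(r_n)$.

Since $d^{5/2}/n=o(r_n)$, Lemma 1 shows that, with probability tending to one, $F$ is continuous on the ball $\|u\|\le\rho$ and satisfies $\|F(u)-F(0)-Gu\|\le r_n$ there. Then $u\mapsto u-G^{-1}F(u)$ maps this ball continuously into itself, so it has a fixed point $\hat u$ by Brouwer's theorem. The vector $\hat\beta=(\beta_{I0}+\hat u,0)$ satisfies (2.2). Finally, Lemma 1(a) and (A1) give $\max_j|U_j(\hat\beta)|=O_p(r_n)$, and (2.3) yields the last assertion. □

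**Proof of Theorem 2.** Write $\hat\delta=\hat\beta-\beta_0$. Since $d^5/n\to0$, Lemma 1(a) with $\rho=\|\hat\delta\|$ gives

$$U(\hat\beta)=U(\beta_0)+H\hat\delta+o_p(n^{-1/2}).\tag{A.1}$$

(i) By (A.1) and the bound on the rows of $H$, $\max_j|U_j(\hat\beta)|=O_p(r_n)$. Given $\epsilon>0$, choose $t$ so that for large $n$, with probability at least $1-\epsilon$, $\hat\beta$ is a solution and both $\|\hat\delta\|$ and $\max_j|U_j(\hat\beta)|$ are at most $tr_n$. On this event, any $j>d_1$ with $\hat\beta_j\ne0$ would give

$$\inf_{0<\gamma\le tr_n}p'_\lambda(\gamma)\le|p'_\lambda(\hat\beta_j)|=|U_j(\hat\beta)|\le tr_n.$$

By (P2) this is impossible for large $n$, which proves (i).

(ii) By Lemma 1(b) and (2.2), $U_I(\hat\beta)=b+\Sigma\hat\delta_I+o_p(n^{-1/2})$. By (i), $(H\hat\delta)_I=A\hat\delta_I$ with probability tending to one. The first $d_1$ rows of (A.1) therefore read

$$(A-\Sigma)\hat\delta_I-b=-U_I(\beta_0)+o_p(n^{-1/2}).$$

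As $\|V^{-1/2}v\|^2\le1/C_2$, the statistic in (ii) equals $n^{-1/2}\sum_i\zeta_i+o_p(1)$, where $\zeta_i=-v^{\mathrm T}V^{-1/2}S_I(O_i,\beta_0)$. For each $n$ the $\zeta_i$ are independent and identically distributed with mean 0 and variance 1, and

$$E\zeta_1^4\le C_2^{-2}E\|S_I(O,\beta_0)\|^4\le C_2^{-2}C_4d^2=o(n).$$

This is Lyapunov's condition, so $n^{-1/2}\sum_i\zeta_i\xrightarrow{\mathrm D}N(0,1)$. □

The proof of the main theorem is now complete. The rest of the Appendix concerns only Section 3.

*Conditions for Theorem 3.*

(B1) The rows of $H$ have bounded norm, and the eigenvalues of $V$ are bounded away from zero.

(B2) Within a fixed distance of $(\beta_0,\theta_0(Z))$, the second partial derivatives in $(\beta,\theta)$ of the components of $\mathcal L$ and $\Psi$ are bounded in absolute value by $M(O)$. Given $Z$, the fourth moments of $M$ and of the entries of $\mathcal L$, $\Psi$ and their first derivatives are bounded.

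(B3) $Z$ has a density $f$ on $[0,1]$. The function $f$ and the entries of $\Omega$, $E(\mathcal L_\theta\mid Z=z)$ and $\Gamma(z)=E(\Psi_\beta\mid Z=z)$ are Lipschitz. The functions $1/f$, $\Omega^{-1}$, $\theta_0'$ and $\theta_0''$ are bounded.

(B4) $K$ is a bounded symmetric density with compact support, $ndh^4\to0$ and $nh^2/d\to\infty$.

**Proof of Theorem 3.** The components of $\xi$ have mean zero and bounded fourth moments. The proof of Theorem 2 thus applies, with $\xi$ in place of $S(O,\beta_0)$, once we show that

$$\hat U=n^{-1}\sum_i\xi_i+H\hat\delta+O_p(\sqrt d\,\tau^2),\qquad \tau=h+(nh)^{-1/2}+d/\sqrt n.\tag{A.2}$$

Indeed, $\sqrt d\,\tau^2=o(n^{-1/2})$ by (B4) and $d^5/n\to0$. Below, a subscript $i$ or $j$ denotes evaluation at that observation.

*Kernel averages.* The function $f_h(z)=EK_h(Z-z)$ is bounded away from zero on $[0,1]$. Put

$$k_{ji}=\frac{K_h(Z_i-Z_j)}{f_h(Z_j)},\qquad \langle x\rangle_j=\frac1n\sum_ik_{ji}x_i,\qquad |y|_s=\Big(\frac1n\sum_j\|y_j\|^s\Big)^{1/s}.$$

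Let $x(O)$ be a scalar with bounded conditional fourth moment, and let $\mu_j=E(k_{ji}x_i\mid Z_j)$ for $i\ne j$. Then $\mu_j$ is bounded, and it equals $E(x_j\mid Z_j)+O(h)$ if this conditional mean is Lipschitz. Given $O_j$, the terms $k_{ji}x_i$ with $i\ne j$ are independent, with second moment $O(h^{-1})$ and fourth moment $O(h^{-3})$. The term $i=j$ has fourth moment $O(h^{-4})$. Hence

$$E(\langle x\rangle_j-\mu_j)^4=O\{(nh)^{-2}\}=o(1/n).$$

By Markov's inequality, $\max_j|\langle x\rangle_j-\mu_j|=o_p(1)$ and $|\langle x\rangle-\mu|_4=O_p(\tau)$. Applying the moment bound to each entry gives

$$|\langle\Psi\rangle|_4+|\langle\Psi_\theta\rangle-\Omega|_4+d^{-1/2}|\langle\Psi_\beta\rangle-\Gamma|_4=O_p(\tau).\tag{A.3}$$

*The local equations.* Let $\eta_j=\hat\theta_j-\theta_0(Z_j)$ and $\Delta_{ji}=\theta_0(Z_j)-\theta_0(Z_i)$, so that $\Delta_{ji}=O(h)$ when $k_{ji}\ne0$. Put $T_j=n^{-1}\sum_ik_{ji}(\Psi_i+\Psi_{\theta i}\Delta_{ji})$, for which $|T|_4=O_p(\tau)$. Expand the $i$th term of (3.1) about $(\beta_0,\theta_0(Z_i))$. Since $\max_j\langle M\rangle_j=O_p(1)$, we obtain, uniformly in $j$,

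$$0=T_j+\langle\Psi_\beta\rangle_j\hat\delta+\langle\Psi_\theta\rangle_j\eta_j+O_p(1)(\tau^2+\|\eta_j\|^2).$$

Here $\max_j\|\langle\Psi_\theta\rangle_j^{-1}\|=O_p(1)$ and $\max_j\|\eta_j\|=o_p(1)$. The term in $\|\eta_j\|^2$ can therefore be absorbed into the linear one, giving $|\eta|_4=O_p(\tau)$. The same equation, (A.3) and the Cauchy–Schwarz inequality now yield

$$\eta_j=-\Omega_j^{-1}(T_j+\Gamma_j\hat\delta)+e_j,\qquad |e|_2=O_p(\tau^2).$$

*The equation for $\beta$.* Expanding each term of $\hat U$ and substituting for $\eta_j$ gives, again by Cauchy–Schwarz,

$$\hat U=\frac1n\sum_j(\mathcal L_j-\mathcal L_{\theta j}\Omega_j^{-1}T_j)+\frac1n\sum_j(\mathcal L_{\beta j}-\mathcal L_{\theta j}\Omega_j^{-1}\Gamma_j)\hat\delta+O_p(\sqrt d\,\tau^2).$$

As in Lemma 1, the second term is $H\hat\delta+O_p(d^{3/2}/n)$. The first is $n^{-1}\sum_i\xi_i-n^{-2}\sum_{j,i}q_{ji}$, where

$$q_{ji}=k_{ji}\mathcal L_{\theta j}\Omega_j^{-1}(\Psi_i+\Psi_{\theta i}\Delta_{ji})-\mathcal U_i\Psi_i.$$

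It remains to bound the double sum. Fix one component, still written $q_{ji}$. Both $Eq_{11}^2$ and $Eq_{12}^2$ are $O(h^{-2})$, and, in that component,

$$E(q_{12}\mid O_1)=\mathcal L_{\theta1}\Omega_1^{-1}\{E(k_{12}\Omega_2\Delta_{12}\mid Z_1)\},$$

$$E(q_{12}\mid O_2)=\{E(k_{12}\mathcal U_1\mid Z_2)-\mathcal U_2\}\Psi_2+O(h)\|\Psi_{\theta2}\|.$$

Outside boundary strips of width $O(h)$, (B3) and the symmetry of $K$ make the two expressions in braces $O(h^2)$ and $O(h)$, respectively. Inside the strips they are $O(h)$ and $O(1)$. Thus $Eq_{12}=O(h^2)$, and both conditional means have second moment $O(h)$. The variance formula for U-statistics (Hoeffding (1948)), with the diagonal terms added, bounds $E(n^{-2}\sum_{j,i}q_{ji})^2$ by a constant times

$$(Eq_{12})^2+\frac1nE\{E(q_{12}\mid O_1)^2+E(q_{12}\mid O_2)^2\}+\frac1{n^2}E(q_{12}^2+q_{11}^2).$$

This is $O\{h^4+h/n+(nh)^{-2}\}=O(\tau^4)$. Summing over the $d$ components proves (A.2). □
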